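\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\lambda}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Normal codings for overlapping self-similar sets and Lehmer's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80; Secondary 11K16, 11R06}
\keywords{Self-similar sets, normal codings, Mahler measure.}

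\begin{abstract}
Let $X\subset\R^d$ be the self-similar set of the maps $S_i(x)=\la_ix+(1-\la_i)p_i$, $0\le i\le n$. Baker and Kong proved that if the ratios equal a common $\la$ that is close enough to $1$, in terms of $k$ and the points $p_i$, then each interior point of $X$ has a $k$-simply normal coding. We prove that each interior point has a \emph{normal} coding as soon as $1-\la\le (c/n)\min\{1,\log M(\la)\}$, where $c$ is absolute and $M$ is the Mahler measure. Their conjecture on normal codings therefore follows from Lehmer's conjecture. We show that it implies in turn that Bernoulli convolutions have dimension one for all $\la$ near $1$. Without any arithmetic hypothesis, we obtain $k$-simply normal codings for $1-\la\le c_n(\log 2k)^{-6}$; the previous explicit range, on the line, was exponentially small in $k$. We also treat unequal ratios, and prove that the threshold for universal codings depends only on $d$.
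\end{abstract}

\maketitle

\section{Introduction}

Let $F=\{p_0,\ldots,p_n\}$ be a set of $n+1$ points of $\R^d$ that does not lie in an affine hyperplane, and let $\D=\{0,\ldots,n\}$. Given ratios $\la_i\in(0,1)$, the maps
\[S_i(x)=\la_ix+(1-\la_i)p_i,\qquad i\in\D,\]
form an iterated function system $\Phi$. Its self-similar set is the non-empty compact set $X$ with $X=\bigcup_iS_i(X)$. We call $\Phi$ \emph{homogeneous} if all the ratios equal one number $\la$. A sequence $\ba\in\D^{\mathbb N}$ is a \emph{coding} of the point
\[\pi(\ba)=\lim_{j\to\infty}(S_{a_1}\circ\cdots\circ S_{a_j})(0).\]
When the ratios are close to $1$, a point usually has many codings, and one can ask how closely the best of them imitates a random sequence.

A sequence is \emph{$k$-simply normal} if each word of length $k$ occurs in it with frequency $(n+1)^{-k}$. It is \emph{normal} if this holds for all $k$, and \emph{universal} if each finite word occurs in it. We write $X_k$, $X_{nor}$ and $X_{uni}$ for the sets of points having a coding of the respective kind.

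Baker and Kong \cite{BK} proved that, for homogeneous $\Phi$, there are $\delta_k(F),\delta_{uni}(F)>0$ such that $X_k=\inte(X)$ for $\la>1-\delta_k(F)$ and $X_{uni}=\inte(X)$ for $\la>1-\delta_{uni}(F)$. For $d=1$ they obtained an explicit $\delta_k$ of order $k^{-1}(n+1)^{-k}$. They asked for a slower decay in $k$ and for an extension to unequal ratios. They also made four conjectures about homogeneous systems.
\begin{itemize}
\item[(A)] One can take $\delta_k$ to depend only on $k$ and $d$.
\item[(B)] One can take $\delta_{uni}$ to depend only on $d$.
\item[(C)] $X_{nor}=\inte(X)$ for $\la>1-\delta_{nor}$, where $\delta_{nor}>0$ depends only on $d$.
\item[(D)] The same holds with $\delta_{nor}$ allowed to depend on $F$.
\end{itemize}

Let $\xi_0,\xi_1,\ldots$ be independent fair bits. The law of $\sum_j\xi_j\la^j$ is the Bernoulli convolution $\nu_\la$. The Garsia entropy is $h_\la=\lim_N\frac1NH(\sum_{j<N}\xi_j\la^j)$, where $H$ is Shannon entropy and logarithms are natural. We write $M(\la)$ for the Mahler measure of the minimal polynomial of $\la$ over $\Z$, with $M(\la)=\infty$ for transcendental $\la$. Lehmer's conjecture says that the values of $M$ greater than $1$ are bounded away from $1$. Our basic overlap condition, whose constant we have not optimised, is
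\begin{equation}\label{overlap}
\la_i\ge 1-10^{-5}/d\quad\text{for all }i\in\D.
\end{equation}
Our main results are as follows. In none of them does the position of the points $p_i$ matter.

\begin{theorem}\label{normal}
\begin{enumerate}
\item Let $\Phi$ be homogeneous. If \eqref{overlap} holds and $h_\la\ge6(n+1)\log\la^{-1}$, then $X_{nor}=\inte(X)$. In particular, there is an absolute constant $c>0$ such that $X_{nor}=\inte(X)$ whenever
\[1-\la\le\frac cn\min\{1,\log M(\la)\}.\]
\item For each $n$ there is $c_n'>0$ such that, if $\la_i\ge1-c_n'$ for all $i$ and $\la_0\cdots\la_n$ is not an algebraic unit, then $X_{nor}=\inte(X)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{knormal}
\begin{enumerate}
\item If \eqref{overlap} holds and $\la_i\ge2^{-1/((k+2)(n+1)^2)}$ for all $i$, then $X_k=\inte(X)$.
\item For each $n$ there is $c_n>0$ such that, if $\Phi$ is homogeneous and $1-\la\le c_n(\log2k)^{-6}$, then $X_k=\inte(X)$.
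\end{enumerate}
\end{theorem}

\begin{theorem}\label{universal}
If \eqref{overlap} holds, then $X=\conv(F)$ and $X_{uni}=\inte(X)$.
\end{theorem}

In Theorem \ref{normal}(1), neither an entropy hypothesis nor the dependence on $n$ can be avoided.

\begin{theorem}\label{limits}
Let $\Phi$ be homogeneous.
\begin{enumerate}
\item Let $F=\{0,1\}$. If $X_k=\inte(X)$ for all $k$, then $h_\la\ge\log\la^{-1}$ and $\dim\nu_\la=1$.
\item Let $d\ge2$, and suppose that $n$ points of $F$ lie in a hyperplane. If $\log\la^{-1}>\frac{1+\log(n+1)}{n+1}$, then none of the sets $X_k$, $X_{nor}$ equals $\inte(X)$.
\end{enumerate}
\end{theorem}

Thus (B) is true, while (A) and (C) are false for every $d\ge2$. In those dimensions the factor $1/n$ in Theorem \ref{normal}(1) is optimal up to a factor of order $\log n$. For the last conjecture we obtain
\begin{equation}\label{chain}
\text{Lehmer's conjecture}\ \Longrightarrow\ \text{(D)}\ \Longrightarrow\ \dim\nu_\la=1\text{ for all $\la$ near $1$}.
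\end{equation}
We do not prove (D) unconditionally. The statement on the right of \eqref{chain} is itself a well-known open problem.

Universal expansions in non-integer bases go back to Erd\H{o}s and Komornik \cite{EK}. Sidorov \cite{Si} observed that in almost every base almost every point has a normal expansion. The case $k=1$ on the line was studied in \cite{Ba,BK1}. The closest earlier work is \cite{BK}. From it we take the strategy of finding one open set of points with good codings, and then reaching that set by the method of Erd\H{o}s and Komornik.

In \cite{BK} the open set is built from words containing every block of length $k$, and this is the source of the exponential loss. We instead show that it suffices to control one linear functional of the block frequencies at a time. To obtain normal codings, we write a point as the sum of two suitably coupled random variables of full dimension and a correction supported on few blocks.

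Section \ref{prelim} fixes notation and collects the results we quote. Section \ref{secuni} proves Theorem \ref{universal}. Section \ref{seccrit} contains the reduction to linear functionals, which is applied in Sections \ref{seck} and \ref{secnor} to prove Theorems \ref{knormal} and \ref{normal}. Section \ref{final} contains the proof of Theorem \ref{limits} and some questions.

\section{Notation and preliminaries}\label{prelim}

\subsection{Notation}
We label $F$ so that $p_0,\ldots,p_d$ are affinely independent. For a word $\bw=w_1\cdots w_m$, let
\[S_\bw=S_{w_1}\circ\cdots\circ S_{w_m},\quad T_\bw=S_\bw^{-1},\quad s(\bw)=S_\bw(0).\]
We call $\la_\bw=\la_{w_1}\cdots\la_{w_m}$ the \emph{ratio} of $\bw$, and write $|\bw|=m$. The prefix of length $N$ of a sequence $\ba$ is $\ba|N$. We will often use the identity
\begin{equation}\label{swap}
s(ji)-s(ij)=(1-\la_i)(1-\la_j)(p_j-p_i).
\end{equation}

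If $T_{\ba|N}(x)$ is bounded along a subsequence, then $\ba$ is a coding of $x$. If $\bw$ contains every digit, then each point of $S_\bw(\conv F)$ is a convex combination of $F$ with positive coefficients, and so is interior to $\conv F$. Hence $X_k$, $X_{nor}$ and $X_{uni}$ are always contained in $\inte(\conv F)$.

A measure $\nu$ has \emph{dimension} $\alpha$ if $\nu(B(x,r))=r^{\alpha+o(1)}$ as $r\to0$ for $\nu$-almost every $x$. Constants implied by $\ll$ and $\gg$ depend at most on $n$. Note that $d\le n$.

\subsection{Preliminaries}
We quote four results. The first is a case of a theorem of Feng \cite{Fe}, which extends \cite{EK}. It applies because there is no Pisot number below $1.15^2$.

\begin{theorem}\label{feng}
Let $1<q<1.15$ and $\epsilon>0$. Every sufficiently large real number is within $\epsilon$ of a finite sum of distinct non-negative integer powers of $q$.
\end{theorem}

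\begin{theorem}[Dobrowolski \cite{Do}]\label{dob}
There is $c>0$ such that $\log M(\alpha)\ge c(\log N)^{-3}$ whenever $N\ge2$ and $\alpha$ is a non-zero algebraic number of degree at most $N$ that is not a root of unity.
\end{theorem}

\begin{theorem}[{Breuillard and Varj\'u \cite[Theorem 5]{BV}}]\label{bv}
There is $c>0$ such that $h_\la\ge c\min\{1,\log M(\la)\}$ for all algebraic $\la$.
\end{theorem}

If $\la$ is not an algebraic unit, then it is not a root of a non-zero polynomial with coefficients $0,\pm1$, and so $h_\la=\log2$.

The fourth result was proved in 2026, independently by Kittle and Kogler \cite[Theorem 1.1]{KK} and by OpenAI \cite{OA}, following work of Hochman \cite{Ho} and Varj\'u \cite{Va}. It is not needed for Theorems \ref{knormal} and \ref{universal}.

\begin{theorem}\label{dimension}
Let $0<\rho<1$, and let $D_0,D_1,\ldots$ be independent, identically distributed real random variables with finite support. The law of $\sum_t\rho^tD_t$ has dimension $\min\{1,h/\log\rho^{-1}\}$, where $h=\lim_T\frac1TH(\sum_{t<T}\rho^tD_t)$.
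\end{theorem}

We also use a standard property of the greedy algorithm. Suppose $r_1\ge\cdots\ge r_m>0$ and $r_{l+1}\ge r_l/2$ for all $l<m$. Then each point of $[0,\sum r_l]$ is within $r_m$ of a subset sum of the $r_l$. For an infinite summable sequence of this kind, the subset sums fill the interval.

\section{Universal codings}\label{secuni}

The following proposition builds on \cite[Section 4]{BK}. Lifting to a simplex removes the dependence on $F$, and \eqref{swap} removes the need for homogeneity.

\begin{proposition}\label{dense}
Assume \eqref{overlap}. For every $x\in\inte(\conv F)$, the points $T_\bw(x)$, where $\bw$ ranges over all words, are dense in $\R^d$.
\end{proposition}

\begin{proof}
By Steinitz's theorem, $x$ is interior to the convex hull of $r+1\le2d$ points of $F$. It is then a convex combination of these points with positive coefficients. Consider the affine map $\R^r\to\R^d$ taking the vertices of the standard simplex to these points. It is onto, and it intertwines the corresponding homotheties. We may therefore work in $\R^r$ and assume that $p_0=0$, that $p_1,\ldots,p_r$ is the standard basis, that $x$ is in the open simplex, and that $\delta_i:=1-\la_i\le2\cdot10^{-5}/r$. Let
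\[Q=\prod_{i=1}^r[27.25\,\delta_i,\,28.75\,\delta_i].\]

\noindent\textbf{Step 1. Reaching $\inte(Q)$.} Repeatedly apply some $T_i$ with $i\ge1$ and $x_i>28.5\,\delta_i$, or apply $T_0$ if there is no such $i$. In the first case the new $i$-th coordinate exceeds $27.5\,\delta_i$, and the other barycentric coordinates are divided by $\la_i$. In the second case the new coordinates sum to at most $28.5\sum_i\delta_i/\la_0<1$. So we stay in the open simplex.

The $i$-th barycentric coordinate grows geometrically for as long as $T_i$ is not used. Hence each of $T_0,\ldots,T_r$ is used infinitely often. Once $T_1,\ldots,T_r$ have all been used, the inequalities $x_i>27.5\,\delta_i$ hold from then on. The next time the rule calls for $T_0$, we are in $\inte(Q)$.

\noindent\textbf{Step 2. Staying in $Q$.} Let $m$ be maximal with $\la_0^m\ge0.9$. For $J\subseteq\{1,\ldots,r\}$ and $\xi\in\{0,1\}^r$, form the concatenation
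\[\bb(J,\xi)=\Big(\prod_{i\in J}ii\Big)\,0^m\Big(\prod_{i\notin J}ii\Big)\,\bv_1\cdots\bv_r,\]
where $\bv_i=0i$ if $\xi_i=0$ and $\bv_i=i0$ if $\xi_i=1$. These words have a common ratio $\rho$. By \eqref{swap}, the $i$-th coordinate of $s(\bb(J,\xi))$ has the form $\delta_i\sigma_i(J)+\xi_i\tau_i$, where $\tau_i>0$ is independent of $J$ and $\xi$.

Prefixes ending before $0^m$ have ratio within $10^{-4}$ of $1$, and prefixes containing $0^m$ have ratio within $10^{-4}$ of $0.9$. So $|\rho-0.9|\le10^{-4}$. Also $\sigma_i(J)$ is within $3\cdot10^{-4}$ of $2.9$ if $i\in J$, and of $2.7$ if $i\notin J$. It follows that $z\mapsto(z-\sigma_i(J))/\rho$ maps $[28,28.75]$ into $[27.25,28.75]$ in the first case, and maps $[27.25,28]$ into the same interval in the second. Thus for every $x'\in Q$ there is a $J$ with $T_{\bb(J,0)}(x')\in Q$.

\noindent\textbf{Step 3. Density.} By Step 1 we may assume $x\in\inte(Q)$. Write $x=x'+y$ with $x'\in Q$ and $0<y_i<\tau_i$. Choose $J_1,J_2,\ldots$ so that $x^{(N)}=T_{\bb(J_1,0)\cdots\bb(J_N,0)}(x')$ lies in $Q$ for all $N$. With $q=1/\rho$, the $i$-th coordinate of $T_{\bb(J_1,\xi^1)\cdots\bb(J_N,\xi^N)}(x)$ is
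\[x^{(N)}_i+q^Ny_i-q\tau_i\sum_{t=1}^N\xi^t_iq^{N-t}.\]
Fix $z\in\R^r$ and $\epsilon\in(0,1)$. The numbers $(x_i^{(N)}+q^Ny_i-z_i)/(q\tau_i)$ tend to infinity and are eventually less than $q^N-1$. By Theorem \ref{feng}, for large $N$ each of them is within $\epsilon$ of a sum of distinct powers of $q$, and these powers must be below $q^N$. So we can come arbitrarily close to $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $U=\inte(\conv F)$, let $x\in U$, and enumerate the non-empty words as $\bb_1,\bb_2,\ldots$. By Proposition \ref{dense} there is $\bw_1$ with $T_{\bw_1}(x)\in S_{\bb_1}(U)$, that is, $T_{\bw_1\bb_1}(x)\in U$. Repeating this gives a universal coding $\bw_1\bb_1\bw_2\bb_2\cdots$ of $x$. Hence $U=X_{uni}\subseteq X\subseteq\conv F$, and $X=\conv F$ since $X$ is closed.
\end{proof}

\section{A criterion for $X_k$ and $X_{nor}$}\label{seccrit}

We assume \eqref{overlap} throughout Sections \ref{seccrit}--\ref{secnor}, taking $c_n$ and $c_n'$ small enough to imply it.

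Let $\mathcal G_k$ be the Euclidean space of functions $g:\D^k\to\R$ with sum zero. For a word $\bw$, let $g[\bw]=\sum_jg(w_j\cdots w_{j+k-1})$, and define $\Delta_k(\bw)\in\mathcal G_k$ by $\langle g,\Delta_k(\bw)\rangle=g[\bw]$. Then
\[\|\Delta_k(\bw)\|\le|\bw|\quad\text{and}\quad\|\Delta_k(\bv\bw)-\Delta_k(\bv)-\Delta_k(\bw)\|\le k.\]
A sequence $\ba$ is $k$-simply normal if and only if $\|\Delta_k(\ba|N)\|=o(N)$.

Call a coding $\ba$ of $x$ \emph{$(g,\epsilon)$-good} if $\liminf_Ng[\ba|N]/N\ge-\epsilon$ and a subsequence of $(T_{\ba|N}(x))_N$ converges to a point of $\inte(X)$. The second condition holds if some word containing every digit occurs infinitely often in $\ba$. We consider the following property.
\begin{itemize}
\item[$(P_k)$] For every unit vector $g\in\mathcal G_k$ and every $\epsilon>0$, there is a non-empty open set each of whose points has a $(g,\epsilon)$-good coding.
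\end{itemize}

\begin{proposition}\label{criterion}
If $(P_k)$ holds, then $X_k=\inte(X)$. If $(P_k)$ holds for all $k$, then $X_{nor}=\inte(X)$.
\end{proposition}

\begin{proof}
We use Blackwell's approachability argument \cite{Bl}. Fix a closed ball $K\subset\inte(X)$ and $\epsilon\in(0,1)$. For each $x\in K$ and each unit vector $g$, there is a word $\bw$ with
\begin{equation}\label{step}
T_\bw(x)\in\inte(K),\qquad|\bw|\ge k/\epsilon,\qquad g[\bw]>-2\epsilon|\bw|.
\end{equation}
Indeed, Proposition \ref{dense} gives $\bv$ such that $T_\bv(x)$ has a $(g,\epsilon)$-good coding $\ba$. It also gives $\bv'$ such that $T_{\bv'}$ takes the associated interior limit point into $\inte(K)$. Take $\bw=\bv(\ba|N)\bv'$ for a suitable large $N$. The conditions \eqref{step} are open in $(x,g)$, so by compactness we can always have $|\bw|\le L$ for some fixed $L$.

Starting from $x\in K$, choose such words $\bw_1,\bw_2,\ldots$ in succession. If $V_t=\sum_{u\le t}\Delta_k(\bw_u)$, we choose $\bw_{t+1}$ for $g=-V_t/\|V_t\|$, or for any $g$ if $V_t=0$. Then
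\[\|V_{t+1}\|^2\le\|V_t\|^2+4\epsilon|\bw_{t+1}|\,\|V_t\|+|\bw_{t+1}|^2.\]
If $\|V_t\|\ge L/\epsilon$, this gives $\|V_{t+1}\|\le\|V_t\|+3\epsilon|\bw_{t+1}|$. Otherwise $\|V_{t+1}\|\le2L/\epsilon$. The junctions between the words contribute at most $\epsilon$ per digit. So every $x\in K$ has a coding $\ba$ whose orbit returns to $K$ infinitely often, and for which
\[\|\Delta_k(\ba|N)\|\le4\epsilon N+C\quad\text{for all }N,\]
with $C$ independent of $x$. Counts of shorter blocks are sums of counts of $k$-blocks, up to a bounded error. Hence, for each $t\ge1$, we can arrange that $\|\Delta_j(\ba|N)\|\le N/t+C_t$ for all $j\le k$. If every $(P_k)$ holds, we arrange this for all $j\le t$ instead.

Now take $x\in\inte(X)$ and move it into $K$. At stage $t=1,2,\ldots$, follow a coding with the $t$-th bound for at least $t(t+C_1+\cdots+C_{t+1})$ digits, stopping at a return to $K$. The result is a coding of $x$ with $\|\Delta_j(\ba|N)\|=o(N)$ for all $j\le k$, or for all $j$, respectively.
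\end{proof}

For $g\in\mathcal G_k$, $\bb\in\D^k$ and a possibly empty word $\bw$, put
\[G_\bb(\bw)=g[\bb\bw\bb]-g(\bb).\]
We call this the \emph{score} of $\bb\bw$. Scores are additive, in the sense that
\[g[\bb\bw_1\cdots\bb\bw_t\bb]=g(\bb)+\sum_{u\le t}G_\bb(\bw_u).\]
Each block counted in $G_\bb(\bw)$ occupies $k$ distinct places of the cyclic word $\bb\bw$. Therefore
\begin{equation}\label{mean}
\sum_{\bb\in\D^k}\sum_{\bw\in\D^m}G_\bb(\bw)=0\quad\text{for every }m\ge0.
\end{equation}

\section{Proof of Theorem \ref{knormal}}\label{seck}

\begin{proof}[Proof of Theorem \ref{knormal}(1)]
Fix $g$. By \eqref{mean} there is $\bb$ with $\sum_{\bw\in\D^2}G_\bb(\bw)\ge0$. Concatenate the words $\bb\bw$, $\bw\in\D^2$. For each $1\le i\le d$, replace the entry $\bw=i0$ by whichever of $0i,i0$ has the larger score, and allow the entry $\bw=0i$ to be either $0i$ or $i0$.

This gives $2^d$ words of length $(k+2)(n+1)^2$, with a common ratio $\rho\ge1/2$. Each has non-negative total score and contains every digit. So every infinite concatenation of them is $(g,0)$-good. By \eqref{swap}, the points coded in this way form a translate of
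\[\Big\{\sum_{i=1}^d\tau_i(p_i-p_0)\sum_{t\ge0}\xi_{t,i}\rho^t:\xi_{t,i}\in\{0,1\}\Big\}\]
for some $\tau_i>0$. This is a non-degenerate parallelepiped, so $(P_k)$ holds.
\end{proof}

Part (2) needs two lemmas. The first uses a device of Dobrowolski \cite{Do} and Konyagin \cite{Ko}, namely passing to a prime power at which the degree does not drop.

\begin{lemma}\label{prime}
Let $N$ be large and $1/2\le\la\le1-1/N$. There is a prime $p\ll(\log N)^4$ such that $|P(\la^p)|>2^{-N^4}$ for every non-zero polynomial $P$ with coefficients $0,\pm1$ and degree at most $N/p$.
\end{lemma}

\begin{proof}
Let $Q=C(\log N)^4$, with $C$ a large constant. Suppose that for each prime $p\in[Q,2Q]$ some polynomial $P_p$ violates the bound. Then $P_p(z^p)$ has a root $\alpha_p$ within $2^{-N^3}$ of $\la$. The $\alpha_p$ are algebraic integers of degree at most $N$, all of whose conjugates have modulus less than $2$. Taking the norm of a difference shows that two distinct such numbers are at least $4^{-N^2}$ apart. So the $\alpha_p$ all equal one number $\alpha$, and $0<|\alpha|<1$.

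If $\deg\alpha^p<\deg\alpha$, then for each conjugate $\beta$ of $\alpha$ there is a root of unity $\zeta$ of order $p$ such that $\zeta\beta$ is also a conjugate. For any set of such primes we therefore get a conjugate $\zeta\alpha$ in which the order of $\zeta$ is their product. So there are at most $\log_2N$ such primes.

Some prime $p\in[Q,2Q]$ is not among them. For this prime, $M(\alpha)^p=M(\alpha^p)\le M(P_p)\le N+1$. This contradicts Theorem \ref{dob} if $C$ is large.
\end{proof}

For a finite set $E\subset\R$ and $j\in\Z$, let
\[\partial_jE=\{(x+y)/2:x,y\in E,\ 2^{-j}<y-x\le2^{1-j}\}.\]
For $B=\{j_1<\cdots<j_m\}$, let $\partial_BE=\partial_{j_1}\cdots\partial_{j_m}E$. A point of $\partial_BE$ can be carried into $E$ by $m$ successive \emph{moves}. The $l$-th move has a length in $(2^{-j_l-1},2^{-j_l}]$ determined by the earlier moves, and its direction can be chosen freely. The next lemma is proved like the Sauer--Shelah lemma.

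\begin{lemma}\label{tree}
Let $J\in\mathbb N$, and let $E\subset[0,2^J]$ be a non-empty set whose points are more than $2^{-J}$ apart. There is $B\subseteq\Z\cap(-J,J]$ with $\partial_BE\ne\emptyset$ and $(4J+1)^{\#B}\ge\#E$.
\end{lemma}

\begin{proof}
Let $N_j(A)$ be the largest size of a subset of $A$ whose points are more than $2^{-j}$ apart. In such a subset, call a gap between consecutive points short if it is at most $2^{1-j}$. Deleting the left endpoint of each short gap leaves points more than $2^{1-j}$ apart. The midpoints of the short gaps lie in $\partial_jA$, and taking every second one gives points more than $2^{1-j}$ apart. Hence
\[N_j(A)\le N_{j-1}(A)+2N_{j-1}(\partial_jA).\]
Iterating from $j=J$ gives $\#E\le\sum_B2^{\#B}N_{-J}(\partial_BE)$, and $N_{-J}(\partial_BE)\le1$. If $m$ is the largest size of a set $B$ with $\partial_BE\ne\emptyset$, the sum is at most $\sum_{i\le m}\binom{2J}i2^i\le(4J+1)^m$.
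\end{proof}

\begin{proof}[Proof of Theorem \ref{knormal}(2)]
Put $N=k^2$ and $\delta=\log\la^{-1}$. By part (1), after decreasing $c_n$, we may assume that $k$ is large in terms of $n$ and that $\la\le1-1/N$. Let $p$ be given by Lemma \ref{prime}, and let $R=2^r$ be the least power of two that is at least $64dN$. Fix $g$. We verify $(P_k)$.

\noindent\textbf{Step 1. The words.} By \eqref{mean} there are $\bb\in\D^k$ and words $\bv_u$ of length $2^u$, for $0\le u<r$, such that
\begin{equation}\label{budget}
8d\,\overline G+rG_\bb(\emptyset)+\sum_{u<r}G_\bb(\bv_u)\ge0.
\end{equation}
Here $\overline G$ is the mean of $G_\bb$ on $\D^N$. Let $\bw^*$ maximise $G_\bb$ on $\D^N$. By Markov's inequality, at least half of the words $\bw\in\D^N$ satisfy
\begin{equation}\label{half}
G_\bb(\bw)+G_\bb(\bw^*)\ge2\overline G.
\end{equation}

Fix $1\le i\le d$, and index the places of a word in $\D^N$ by $0,\ldots,N-1$. Call a place available if it is divisible by $p$ and carries the digit $0$ or $i$. Call two words equivalent if they have the same available places and agree elsewhere. All but a proportion $o(1)$ of the words contain every digit and have at least $N/(p(n+1))$ available places. So at least a quarter of all words have these properties and satisfy \eqref{half}. Some equivalence class has at least a quarter of its elements of this kind. Let $W_i$ be the set of those elements.

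For $\bw\in W_i$, let $e(\bw)$ be the sum of $\la^j$ over the available places $j$ carrying $i$. On $W_i$, the vector $s(\bw)$ is a constant plus $e(\bw)(1-\la)(p_i-p_0)$. By Lemma \ref{prime}, the numbers $e(\bw)$ are more than $2^{-N^4}$ apart. Let $E_i=e(W_i)$. Since $\log\#E_i\gg N(\log N)^{-4}$, Lemma \ref{tree} gives $B_i\subseteq\Z\cap(-N^4,N^4]$ with
\[\partial_{B_i}E_i\ne\emptyset\quad\text{and}\quad\#B_i\gg N(\log N)^{-5}.\]

\noindent\textbf{Step 2. The sequences.} For $0\le\sigma<R$, let $\mathbf K(\sigma)$ be the concatenation over $u<r$ of $\bb\bv_u$ or $\bb$, according as the $u$-th binary digit of $\sigma$ is $1$ or $0$. Its length is $rk+\sigma$. Given integers $\sigma_t\in[0,R)$ and words $\bw_{t,i,l}\in W_i$, consider
\[\ba=\mathbf K(\sigma_0)\prod_{t\ge0}\big(\mathbf K(\sigma_{t+1})\,\mathbf C_t\,\mathbf K(R-1-\sigma_t)\big),\qquad\mathbf C_t=\prod_{i=1}^d\prod_{l=1}^4\bb\,\bw_{t,i,l}\,\bb\,\bw^*.\]
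By \eqref{budget} and \eqref{half}, the words $\mathbf K(\sigma_t)$, $\mathbf C_t$ and $\mathbf K(R-1-\sigma_t)$ have non-negative total score. So $\ba$ is $(g,0)$-good. The number of digits preceding $\bw_{t,i,l}$ is
\[z_{t,i,l}=tL+\sigma_t+\sigma_{t+1}+o_{i,l},\]
where the $o_{i,l}$ are constants and $L=8d(k+N)+2rk+R-1\in[R,3R/2]$. It remains to choose $(\sigma_t)$ so that, for each $i$, the set $\sum_{t,l}\la^{z_{t,i,l}}E_i$ contains an interval.

\noindent\textbf{Step 3. Covering all scales.} Let $m=\lfloor\delta^{-1}\log2\rfloor$. We claim that $(\sigma_t)$ can be chosen so that, for all $i,l$ and all large integers $y$,
\begin{equation}\label{cover}
\la^{y+m}<2^{-j}\la^{z_{t,i,l}}\le\la^y\quad\text{for some $t$ and some }j\in B_i.
\end{equation}
Take $(\sigma_t)_{t\in\Z}$ periodic with period $N^7$, and independent and uniform within a period. Fix $i,l,y$. Let $Z$ be the set of integers $z$ with $\la^m<2^{-j}\la^z\le1$ for some $j\in B_i$. Then $\#Z=m\,\#B_i$ and $Z\subseteq[-N^6,N^6]$. Let $A_t$ be the event that $z_{t,i,l}-y\in Z$.

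Each integer in $[R/4-1,7R/4-1)$ is the value of $\sigma_t+\sigma_{t+1}$ with probability at least $1/(4R)$. This interval meets every residue class modulo $L$, so $\sum_t\mathbb P(A_t)\ge\#Z/(4R)$. The $t$ for which $A_t$ is possible lie in an interval of length $N^6$. Among them, the events with $t$ of a given parity are independent. So the probability that no $A_t$ occurs is at most $\exp(-\#Z/(8R))$.

Since $\#Z/R\gg\delta^{-1}(\log N)^{-5}$, this probability is less than $N^{-9}$ if $c_n$ is small. Only $y$ modulo $N^7L$ matters, and $4dN^7L\le N^9$, so a union bound gives a sequence for which \eqref{cover} always holds. When $y$ is large, the relevant $t$ is non-negative. This proves the claim.

\noindent\textbf{Step 4. Filling an interval.} Fix $i$. Start with the sum $\sum_{t,l}\la^{z_{t,i,l}}x_{t,l}$, where each $x_{t,l}$ is a point of $\partial_{B_i}E_i$. We carry every $x_{t,l}$ into $E_i$. Assign to its move indexed by $j\in B_i$ the size $2^{-j}\la^{z_{t,i,l}}$. Each move changes the sum by between half its size and its size. We perform all the moves in order of decreasing size.

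Let $v_u=\la^{y_0+um}$ with $y_0$ large, so that $v_{u+1}\ge v_u/2$. Perform the finitely many moves of size greater than $v_0$ in some fixed way. Take any target within $2v_0$ of the resulting sum, and direct every later move towards it.

Suppose the error is at most $2v_u$ before the moves with size in $(v_{u+1},v_u]$. By \eqref{cover} there are at least four such moves. Each turns an error $e$ into an error of at most $\max\{e-v_u/4,v_u\}$. After them, the error is at most $v_u\le2v_{u+1}$. So the sums converge to the target, which therefore belongs to $\sum_{t,l}\la^{z_{t,i,l}}E_i$. This proves $(P_k)$.
\end{proof}

\section{Normal codings}\label{secnor}

\subsection{Coupling two measures of full dimension}
In this section distances in $\R^d$ are taken in the supremum norm. The next proof adapts Marton's sequential coupling \cite{Ma}.

\begin{lemma}\label{coupling}
Let $0<\rho\le1/(4d)$. Let $\mathcal Z\subset\R^d$ be a finite set containing $0$ such that every point of $[-2,2]^d$ is within $\rho/4$ of $\mathcal Z$. Let $\nu,\nu'$ be probability measures on $[0,1)^d$ of dimension $d$. Then there are random variables $Y,Y'$ with laws $\nu,\nu'$, and random elements $z_t\in\mathcal Z$, such that almost surely
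\[Y'=Y+\sum_{t\ge0}\rho^tz_t\]
and the set $\{t:z_t\ne0\}$ has upper density at most $3^{d+1}\sqrt{d\rho}$.
\end{lemma}

\begin{proof}
Let $\kappa_t$ be the power of two in $(\rho^t/2,\rho^t]$. Then $b_t=\kappa_t/\kappa_{t+1}$ is an even integer greater than $1/(2\rho)$. We expand points of $[0,1)^d$ as $\sum_t\kappa_{t+1}Y_t$, with digits $Y_t\in\Gamma_t=\{0,\ldots,b_t-1\}^d$.

Take $Y'$ with law $\nu'$. We construct $Y_t$ and $z_t$ recursively. Put
\[R_t=Y'-\sum_{u<t}(\kappa_{u+1}Y_u+\rho^uz_u),\qquad D_t=\lfloor R_t/\kappa_{t+1}\rfloor\in\Z^d,\]
and let $\mathcal F_t$ be generated by $(D_u,Y_u)_{u<t}$. We maintain the condition $R_t\in\kappa_t(\eta_t+[0,1)^d)$, where $\eta_t$ is $\mathcal F_t$-measurable, $|\eta_t|\le1/2$ and $\eta_0=0$.

Let $P_t'$ be the law of $D_t$ given $\mathcal F_t$. It is supported on $\Gamma_t'=\lfloor b_t\eta_t\rfloor+\{0,\ldots,b_t\}^d$. Let $P_t$ be the law under $\nu$ of the $t$-th digit, given that the earlier digits are $Y_0,\ldots,Y_{t-1}$. Using only $\mathcal F_t$, $D_t$ and fresh randomness, choose $Y_t$ with law $P_t$ given $\mathcal F_t$, in such a way that
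\begin{equation}\label{tv}
\mathbb P(D_t\ne Y_t\mid\mathcal F_t)=d_{TV}(P_t,P_t').
\end{equation}
If $D_t=Y_t$, put $z_t=0$. Otherwise $|\kappa_{t+1}(D_t-Y_t)|\le2\rho^t$, and we choose $z_t\in\mathcal Z$, as a function of $D_t-Y_t$, with
\[|\kappa_{t+1}(D_t-Y_t)-\rho^tz_t|\le\rho^{t+1}/4\le\kappa_{t+1}/2.\]
The condition on $R_{t+1}$ then holds with $\eta_{t+1}=D_t-Y_t-\rho^tz_t/\kappa_{t+1}$. Note that $\eta_{t+1}=0$ if $D_t=Y_t$. The variable $Y=\sum_t\kappa_{t+1}Y_t$ has law $\nu$, and the required identity holds because $R_t\to0$.

We now estimate \eqref{tv}. Let $U_t,U_t'$ be the uniform laws on $\Gamma_t,\Gamma_t'$. By induction, the law of $Y'$ given $\mathcal F_t$ is $\nu'$ conditioned on the set $A_t$ of values compatible with $(D_u,Y_u)_{u<t}$. This set contains $Y'$ and has diameter at most $\kappa_t$. Hence, almost surely,
\[\prod_{u<t}P_u'(D_u)=\nu'(A_t)\le\kappa_t^de^{o(t)}=e^{o(t)}\prod_{u<t}b_u^{-d}.\]
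Let $\beta_u=\sum_a(P_u'(a)/\#\Gamma_u')^{1/2}$. The products $\prod_{u<t}\beta_u^{-1}(\#\Gamma_u'\cdot P_u'(D_u))^{-1/2}$ form a positive martingale, so they are almost surely bounded. By the Cauchy--Schwarz inequality, $d_{TV}(P_u',U_u')^2\le1-\beta_u^2\le-2\log\beta_u$. Therefore
\[\sum_{u<t}d_{TV}(P_u',U_u')^2\le d\sum_{u<t}\log(1+1/b_u)+o(t)\le2d\rho t+o(t).\]
The same argument for $\nu$ gives $\sum_{u<t}d_{TV}(P_u,U_u)^2=o(t)$.

Finally, $d_{TV}(U_t,U_t')=1-\#(\Gamma_t\cap\Gamma_t')/\#\Gamma_t'$. This is at most $2d\rho$ if $\eta_t=0$, and at most $1-3^{-d}$ in all cases. Let $\gamma$ be the upper density of $\{t:D_t\ne Y_t\}$. By \eqref{tv} and the strong law for bounded martingale differences, almost surely
\[\gamma\le\sqrt{2d\rho}+2d\rho+(1-3^{-d})\gamma.\]
The lemma follows.
\end{proof}

\subsection{Templates}
Let $1\le i\le d$. In the proof of Theorem \ref{normal}(1), a \emph{switch of type $i$} in a word is an occurrence of the digit $i-1$, and to \emph{flip} it is to replace it by $i$. In the proof of part (2), it is an occurrence of the two-digit word $(i-1)i$, and to flip it is to reverse it. The \emph{weight} of a switch is the ratio of the prefix preceding it.

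Flipping a switch changes neither the ratio of the word nor the weights of switches disjoint from it. If the switch has type $i$ and weight $r$, then flipping it adds $rf_i$ to $s(\bw)$, where $f_i$ is a fixed positive multiple of $p_i-p_{i-1}$. We choose coordinates in which $8f_1,\ldots,8f_d$ is the standard basis.

Let $\bc$ be the concatenation of one switch of each type, and let $\overline\bc$ be $\bc$ with all these switches flipped. Fix $m\ge25$ with $\la_\bc^{2m}\operatorname{diam}(X)\le1$. A \emph{template} is a pair of words
\[\bu=(\overline\bc\bc)^m\bv,\qquad\bu'=\bc^{2m}\bv'\]
with the same length $\ell$ and the same ratio $\rho$, together with the following pairwise disjoint switches.
\begin{itemize}
\item \emph{Free} switches, which occur in both $\bv$ and $\bv'$ with the same places, types and weights.
\item \emph{Control} switches in $\bu'$, including all the switches that make up $\bc^{2m}$. For each type, every weight is at least half the preceding one, and the last weight is at most $2\rho$.
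\end{itemize}
Given a family $\xi$ of bits indexed by the free switches, let $\bu^\xi$ be the result of flipping in $\bu$ the switches whose bit is $1$. Put $y(\xi)=s(\bu^\xi)-s(\bu)$.

\begin{proposition}\label{template}
Suppose that for all $k$, all unit vectors $g\in\mathcal G_k$ and all $\epsilon>0$, there are arbitrarily long templates with the following properties. Here $\xi,\xi^0,\xi^1,\ldots$ are independent and uniform.
\begin{itemize}
\item[(a)] Every $\bu^\xi$ contains every digit, and $\mathbb E\,g[\bu^\xi]\ge-\epsilon\ell$.
\item[(b)] The law of each coordinate of $\sum_t\rho^{2t}y(\xi^t)$ has dimension $1$.
\end{itemize}
Then $X_{nor}=\inte(X)$.
\end{proposition}

\begin{proof}
Take a long template, so that $\rho$ is small. Let $\Sigma_i$ be the total weight of the control switches of type $i$. The changes in $s(\bu')$ obtainable by flipping control switches come within $\rho/4$ of every point of the box $\prod_i[0,\Sigma_i/8]$.

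The first $50$ control switches of each type have weight at least $0.99$. So $s((\overline\bc\bc)^m)-s(\bc^{2m})$ lies in the box, at distance at least $3$ from its boundary. By the choice of $m$, this vector is within $1$ of $s(\bu)-s(\bu')$. It follows that there is a set $\mathcal Z$ as in Lemma \ref{coupling} with the following property. For every $\xi$ and every $z\in\mathcal Z$, there is a word $\bw(\xi,z)$ of length $\ell$ and ratio $\rho$ such that
\[s(\bw(\xi,z))=s(\bu)+y(\xi)+z,\qquad\bw(\xi,0)=\bu^\xi.\]
For $z\ne0$, this word is obtained from $\bu'$ by flipping free and control switches.

Let $Y_{even}$ and $Y_{odd}$ be the sums of $\rho^ty(\xi^t)$ over even $t\ge t_0$ and over odd $t\ge t_0$. We take $t_0$ so large that both always lie in $[0,1/4]^d$. Each has independent coordinates, so by (b) each has a law of dimension $d$.

Let $x$ be any point of $(1/4,1)^d$. Apply Lemma \ref{coupling} to the laws of $Y_{even}$ and $x-Y_{odd}$. Then sample the even $\xi^t$ from their conditional law given $Y_{even}$, and the odd $\xi^t$ from their conditional law given $Y_{odd}$. Put $\xi^t=0$ for $t<t_0$. Almost surely $x=\sum_t\rho^t(y(\xi^t)+z_t)$, so
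\[\ba=\bw(\xi^0,z_0)\,\bw(\xi^1,z_1)\cdots\]
is a coding of $x+s(\bu)/(1-\rho)$.

The even and odd families now depend on each other. However, each family on its own is still independent and uniform for $t\ge t_0$, so the strong law applies to each. Since $|g|\le1$, almost surely
\[\liminf_{N\to\infty}\frac{g[\ba|N]}N\ge-\epsilon-2\cdot3^{d+1}\sqrt{d\rho}-\frac k\ell\ge-2\epsilon,\]
provided the template is long enough. Also $z_t=0$ for infinitely many $t$. So $\ba$ is $(g,2\epsilon)$-good, and Proposition \ref{criterion} applies.
\end{proof}

\subsection{Proof of Theorem \ref{normal}}

\begin{proof}[Proof of Theorem \ref{normal}(1)]
Let $N$ be a large multiple of $2d$. For $1\le j\le N$, choose $e_j\in\D$ and $\xi_j\in\{0,1\}$, all independent and uniform. If $j$ is odd and $e_j<d$, put $v_j=e_j$ and make this place a free switch of type $e_j+1$. Otherwise put $v_j=e_j+\xi_j$ modulo $n+1$. Obtain $\bv'$ from $\bv$ by writing $0,1,\ldots,d-1$ cyclically in the even places, and make these control switches. As $\la^{2d}\ge1/2$, this defines a template.

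Flipping the free switches of $\bv$ according to the unused bits $\xi_j$ gives a uniformly distributed word of $\D^N$. So the mean of $|g[\bu^\xi]|$ over all the random choices is $o(N)$. By Markov's inequality and the law of large numbers, with probability tending to $1$ the template satisfies (a) and has at least $\ell/(3(n+1))$ free switches of each type.

To check (b), let $f(A)=H(\sum_{j\in A}\xi_j\la^j)$ for finite $A\subset\Z$. For $j\notin A$, the increment $f(A\cup\{j\})-f(A)$ is the mutual information between $\xi_j$ and the sum over $A\cup\{j\}$. It cannot increase when $A$ is enlarged, since this adds independent noise to the sum. As $f$ is translation invariant, the increments $f([0,j])-f([0,j-1])$ are non-increasing, and their limit is $h_\la$. Adding the elements of $A$ in increasing order therefore gives $f(A)\ge h_\la\#A$.

So, for each coordinate in (b), the entropy $h$ of Theorem \ref{dimension} satisfies
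\[h\ge\frac{\ell\,h_\la}{3(n+1)}\ge2\ell\log\la^{-1}=\log\rho^{-2}.\]
This proves (b), and Proposition \ref{template} gives the first assertion. The second follows from Theorem \ref{bv} and the remark after it.
\end{proof}

For unequal ratios we need a transience estimate that is uniform in the step sizes.

\begin{lemma}\label{walk}
Let $\omega_0,\ldots,\omega_n$ be real numbers with non-zero sum. The random walk whose steps are $\omega_i$, with $i$ uniform in $\D$, never returns to its starting point with probability $\gg1$.
\end{lemma}

\begin{proof}
It suffices to show that the expected number of returns is $\ll1$. Suppose the walk returns at time $t\ge1$, having used the $i$-th step $z_i$ times. Put $y=(z_1-z_0,\ldots,z_n-z_0)\in\Z^n$. Since $\sum\omega_iz_i=0$ and $\sum\omega_i\ne0$, the number $z_0$ is a linear function of $y$. So $y$ determines all the $z_i$, and $t=\phi(y)$ for a fixed linear form $\phi$. In particular $y\ne0$. By the standard Gaussian upper bound for multinomial probabilities, these counts have probability
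\[\ll t^{-n/2}e^{-c|y|^2/t}\ll|y|^{-n}\min\{t/|y|^2,\,|y|^2/t\}^{1/2},\]
where $c>0$ depends only on $n$.

Let $A$ be the largest absolute value of a coefficient of $\phi$; we may assume $A>0$. For $R=1,2,4,\ldots$, let $\Sigma_R$ be the total contribution of the $y$ with $R\le|y|<2R$. Since $t\ll AR$, we have $\Sigma_R\ll(A/R)^{1/2}$.

For a second bound, cover the lattice points of $[-2R,2R]^n$ by $\ll R^{n-1}$ segments parallel to the axis of that coefficient. On each segment, the positive values of $\phi$ form an arithmetic progression with difference $A$ and at most $4R+1$ terms. Hence
\[\Sigma_R\ll R^{-1}\Big(1+\sum_{j=1}^{4R}R(jA)^{-1/2}\Big)\ll R^{-1}+(R/A)^{1/2}.\]
Using the first bound for $R\ge A$ and the second for $R<A$ gives $\sum_R\Sigma_R\ll1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}(2)]
Since $\theta=\la_0\cdots\la_n$ is not an algebraic unit, there is a real-valued non-archimedean valuation $\omega$ on $\mathbb Q(\theta)$ with $\omega(\theta)\ne0$. Extend it to $\mathbb Q(\la_0,\ldots,\la_n)$.

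Take a two-sided sequence of independent uniform digits, and cut it into cells of length $L$. The first two places of a cell form its head, and the rest form its body. Call a cell \emph{regular} if, for every $r\ge1$:
\begin{itemize}
\item the bodies of the $r$ cells starting with it together contain every digit at least $2r$ times;
\item the ratio of the word formed by the $r$ cells preceding it has non-zero valuation.
\end{itemize}
By Hoeffding's inequality, we can fix $L\ge2n+2$, depending only on $n$, so that the first condition has probability at least $1/2$. The second has probability $\gg1$ by Lemma \ref{walk}. The two conditions and the head of the cell are independent. Neither condition is affected by reversing any heads.

Among the cells $1,\ldots,N$, call a head \emph{free of type $i$} if its cell is regular and it equals $(i-1)i$ or $i(i-1)$. Let $\bv$ be the word running from the first free head to the end of cell $N$, with each free head put in the order $(i-1)i$. These heads are our free switches.

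Consider the digits strictly between one free head and the next, or after the last one. If they are spread over $r$ cells, they include every digit at least $2r$ times. The word $\bc$ uses each digit at most twice, so we can permute these digits to make each of the $r$ cells end with $\bc$. Doing this throughout gives $\bv'$ and its control switches, and leaves the weights of the free switches unchanged. If $c_n'$ is small enough that $\la_i^L\ge1/2$ for all $i$, we have a template.

Given the template, the original orientations $\xi$ of the free heads are independent and uniform. Restoring them gives back the uniformly random word in the cells $1,\ldots,N$, apart from a prefix of expected length $o(N)$. As before, (a) therefore holds with probability tending to $1$. By the ergodic theorem and the law of large numbers, so do the following two statements.
\begin{itemize}
\item There are $\gg\ell$ free switches of each type.
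\item The valuations of their weights lie in an interval of length less than $2|\omega(\rho)|$.
\end{itemize}
The second statement uses the fact that the drift $\omega(\theta)/(n+1)$ is non-zero.

By regularity, the weights $r_l$ of the free switches have distinct valuations. Hence all the numbers $\rho^{2t}r_l$ have distinct valuations, and their finite subset sums are distinct. So, for each coordinate in (b), the entropy of Theorem \ref{dimension} is $\gg\ell$. If $c_n'$ is small, this exceeds $\log\rho^{-2}$. Thus (b) holds, and Proposition \ref{template} completes the proof.
\end{proof}

\section{Final discussion}\label{final}

We begin with the obstructions stated in the introduction.

\begin{proof}[Proof of Theorem \ref{limits}]
Let $\Lambda:\R^d\to\R$ be affine and non-constant. For $\bb\in\D^k$, put $z(\bb)=\sum_{j=1}^k\la^{j-1}\Lambda(p_{b_j})$. Let $P$ be the law of $z(\bb)$ for uniform $\bb$, and let $H_k$ be its entropy. We claim that
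\begin{equation}\label{upper}
\dim_H\Lambda(X_k)\le\frac{H_k}{k\log\la^{-1}}.
\end{equation}
Let $\ba$ be $k$-simply normal and let $\epsilon>0$. The average of $-\log P(z(\bb))$ over the $k$-blocks $\bb$ of $\ba$ tends to $H_k$. So for all large $m$ we can discard fewer than $k$ initial digits in such a way that the next $m$ disjoint blocks $\bb_1,\ldots,\bb_m$ satisfy
\[\prod_{t=1}^mP(z(\bb_t))\ge e^{-m(H_k+\epsilon)}.\]
At most $e^{m(H_k+\epsilon)}$ sequences of values $(z(\bb_t))_t$ have this property. Hence, for all large $m$, the point $\Lambda(\pi(\ba))$ is covered by a family, independent of $\ba$, of $O(e^{m(H_k+\epsilon)})$ intervals of length $O(\la^{km})$. This proves \eqref{upper}.

In part (1), each $X_k$ is non-empty and open. Taking $\Lambda(x)=x$ and letting $k\to\infty$ gives $h_\la\ge\log\la^{-1}$. Then $\dim\nu_\la=1$ by Theorem \ref{dimension}.

In part (2), let $\Lambda$ vanish on the hyperplane. Then $H_1\le(1+\log(n+1))/(n+1)$, so $X_1$ has Lebesgue measure zero by \eqref{upper}. The sets $X_k$ and $X_{nor}$ are non-empty subsets of $X_1$, so they are not open.
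\end{proof}

The order $1/d$ in Theorem \ref{universal} is also optimal up to a logarithm. If $n=d$ and $\log\la^{-1}>\frac1d\log(d+1)$, then $X$ has measure zero, while $X_{uni}$ is non-empty.

The explicit value of $\delta_k$ in \cite{BK} for $d=1$ depends on $n$. This dependence can be removed, so (A) holds precisely when $d=1$.

\begin{proposition}
Let $d=1$ and let $\Phi$ be homogeneous. If \eqref{overlap} holds and $\la^{2k+2}>1/2$, then $X_k=\inte(X)$.
\end{proposition}

\begin{proof}
Given $g$, choose $\bb$ with $\sum_{i\in\D}G_\bb(i)\ge0$. Let $i$ and $j$ be distinct digits giving the largest and second largest values of $G_\bb$. The words $\bb i\bb i$ and $\bb i\bb j$ have non-negative total score, and their common ratio exceeds $1/2$. Their concatenations therefore code an interval $I$. Every interior point of $I$ has such a coding whose orbit, at the end of each word, lies in a fixed compact subset of $\inte(I)$. So $(P_k)$ holds.
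\end{proof}

Baker and Kong also asked for a specific system in which all interior points have normal codings.

\begin{example}
By Theorem \ref{normal}(1), any $F$ and any $\la\ge1-10^{-5}/n$ that is not an algebraic unit will do. For instance, take $F=\{0,1\}^2$ and $\la=1-10^{-6}$. Then every point of the open unit square has a normal coding.
\end{example}

We finish with what remains open. For $\la\ge1-c/n$, the conclusion of (D) can fail only at algebraic units with $M(\la)<\la^{-n/c}$. A sequence of such units tending to $1$ would disprove Lehmer's conjecture. We do not know whether the second implication in \eqref{chain} can be reversed.

For unequal ratios, we do not know whether Theorem \ref{knormal}(2) holds. Nor do we know whether the hypothesis on $\la_0\cdots\la_n$ in Theorem \ref{normal}(2) can be weakened to a lower bound on its Mahler measure. The question in \cite{BK} about similarities with non-trivial orthogonal parts is not addressed here.

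\end{document}
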